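\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Closed Willmore surfaces of hyperbolic type]{Closed Willmore surfaces of higher genus which are minimal in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Willmore surface in $S^3$ comes from a minimal surface in a space form when its conformal Gauss map contains a constant vector. If this vector is spacelike, a closed surface has to pass through the ideal boundary of $\HH^3$. Apart from round spheres, the only closed examples known have been tori, the first of which were found by Babich and Bobenko in 1993. We prove that closed immersed examples exist in every sufficiently large genus $g$, and that there are at least $cg/\log\log g$ of them. They come from a gluing theorem in which transversally intersecting spheres are joined by small periodic Bonnet surfaces, whose periods are absorbed by a rotation. We also obtain critical points of the renormalized area in $\HH^3$ with arbitrarily negative Euler characteristic.
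\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the global existence of Willmore surfaces which are conformally minimal. Such surfaces are recognized by a constant vector in their conformal Gauss map. The vector is lightlike, timelike or spacelike according as the space form is Euclidean, spherical or hyperbolic. Wang \cite{Wang} determined the normalized potentials of the three classes, and thereby described all of them locally. We ask which \emph{closed} surfaces occur in $S^3$.

Much is known about the first two classes. By Bryant \cite{Br}, the Euclidean class contains every Willmore two-sphere. By Lawson \cite{La}, the spherical class contains surfaces of every genus. The hyperbolic class is harder to reach, because $\HH^3$ contains no closed minimal surface. A closed example consists of complete minimal surfaces in two copies of $\HH^3$, which must fit together smoothly along the common sphere at infinity. Babich and Bobenko \cite{BB} found tori of this kind by finite-gap integration, a method which is special to genus one.

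Later work has produced non-compact examples with several ends \cite{BHS}, surfaces of high genus with non-trivial monodromy \cite{HH}, and two-spheres in $S^4$ \cite{WW}. The energy and the umbilic curves of closed surfaces in this class are studied in \cite{HHN} and \cite{MM}; see also the survey \cite{LMR}. To our knowledge, no closed immersed example in $S^3$ of genus greater than one has been found. We show that all but finitely many genera occur.

Let $E_0,\dots,E_4$ be an orthonormal basis of $\R^{1,4}$ with $E_0$ timelike. Let $\R^{1,2}\subset\R^{1,3}$ be spanned by its first three and first four vectors, and let $S^3$ be the unit sphere of $E_0^\perp=\R^4$. For an immersion $y$ into $S^3$ with unit normal $n$, write $dn=-dy\circ A$, $H=\frac12\operatorname{tr}A$, $A^\circ=A-H$ and
\[
Y=E_0+y,\qquad \xi=HY+n .
\]
The conformal Gauss map is the Lorentzian $4$-space $\xi^\perp$. We say that $y$ is of \emph{hyperbolic type} if it is not totally umbilic and $\xi^\perp$ contains a constant spacelike vector. After a M\"obius transformation this vector is $E_4$, and the condition reads
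\begin{equation}\label{eq-main}
\cH(y):=\la\xi,E_4\ra=Hy_4+n_4=0 .
\end{equation}
On each hemisphere $\pm y_4>0$, the function $\cH$ is the mean curvature in the hyperbolic metric.

\begin{theorem}\label{th-main}
There are constants $g_0$ and $c>0$ with the following property. For every $g\ge g_0$, the closed orientable surface of genus $g$ has at least $cg/\log\log g$ pairwise M\"obius inequivalent Willmore immersions of hyperbolic type into $S^3$.

Each of them has closed curves of umbilics. None of them factors through a non-trivial covering, and none is M\"obius equivalent to a minimal surface in $\R^3$ or $S^3$.
\end{theorem}

The proof gives no value for $g_0$, and the genera $2\le g<g_0$ remain open.

The surfaces are built from round spheres. A unit spacelike vector $N\in\R^{1,2}$ defines a sphere $S_N=\{\la Y,N\ra=0\}$, which solves \eqref{eq-main} with $\xi=N$. We identify $S^3\setminus\{y_4=0\}$ with the two-sheeted hyperboloid $\HH=\{P\in\R^{1,3}:\la P,P\ra=-1\}$ by
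\[
P=Y/y_4-E_4 .
\]
Let $R_\theta=e^{\theta K}$ be the rotations of the $E_2E_3$-plane, with $KE_2=E_3$. Let $D$ generate the boosts of the $E_0E_1$-plane.

A \emph{network} is a finite connected directed graph with at least one edge, together with the following data. Each vertex $i$ carries a unit spacelike vector $N_i\in\R^{1,2}$. Each edge $e$, running from $e_-$ to $e_+$, carries a point $p_e\in\HH\cap\R^{1,2}$ and a real number $\delta_e\neq0$. We require:
\begin{enumerate}
\item[(N1)] $|\la N_{e_+},N_{e_-}\ra|<1$ and $p_e\perp N_{e_\pm}$, and edges with a common vertex carry distinct points;
\item[(N2)] $\kappa_e:=\la p_e,E_2\ra\ne0$, that is, $p_e$ is off the axis of rotation;
\item[(N3)] $\sum_{e_+=i}\delta_e=\sum_{e_-=i}\delta_e$ for every vertex $i$.
\end{enumerate}
When $\bN=(N_i)$ varies, the points $p_e$ follow smoothly. Keeping the $\delta_e$ fixed, set
\begin{equation}\label{eq-energy}
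\cE(\bN)=\sum_e\delta_e\tan\beta_e\,\la N_{e_+}+N_{e_-},E_2\ra,\qquad
\tan\beta_e=\frac{\det(p_e,N_{e_-},N_{e_+})}{1+\la N_{e_-},N_{e_+}\ra},
\end{equation}
with $0<|\beta_e|<\pi/2$. This function is invariant under the boosts $e^{\theta D}$. The network is \emph{balanced} if $d\cE=0$ at $\bN$. It is \emph{non-degenerate} if moreover the kernel of the Hessian is spanned by $D\bN=(DN_i)$, which is non-zero by (N1).

\begin{theorem}\label{th-gluing}
Consider a non-degenerate balanced network. Let $M$ be the closed orientable surface obtained from the disjoint union of the spheres $S_{N_i}$ by attaching one tube for each edge. Then $M$ carries a closed $1$-form $d\vartheta$, with period $\delta_e$ around the tube $e$ and all periods in $\frac12\sum_e\Z\delta_e$, such that the following holds.

For every small $t>0$ there is an immersion $y_t:\tilde M\to S^3$ of the universal cover with $\cH(y_t)=0$ and
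\[
y_t\circ\gamma=R_{t\int_\gamma d\vartheta}\circ y_t\qquad\hbox{for all }\gamma\in\pi_1(M).
\]
As $t\to0$, the map $R_{-t\vartheta}y_t$ converges to the spheres away from the tubes. After magnification by $1/t$, each tube converges to a singly periodic minimal surface of Bonnet.
\end{theorem}

The genus of $M$ is the first Betti number of the graph. If the periods of $d\vartheta$ generate $\Z$ and $t=2\pi/q$, then $y_t$ closes on a $q$-fold cover of $M$. To reach every large genus we therefore need $M$ to have genus two.

\begin{theorem}\label{th-network}
There is a non-degenerate balanced network with three vertices, four edges and integral $\delta_e$. One of its points $p_e$ has an $R_\theta$-orbit which contains none of the other three.
\end{theorem}

A variant of the construction is symmetric under inversion in the sphere at infinity. In the half-space model, a minimal surface which is smooth up to infinity is a horizontal graph $\phi_2x^2+\phi_3x^3+\cdots$ over the vertical cylinder on its boundary curve, where $x$ is the height. Alexakis and Mazzeo \cite{AM} showed that $\phi_3$ is, up to a constant, the gradient of the renormalized area. Accordingly we call the surface \emph{critical} if $\phi_3\equiv0$.

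\begin{corollary}\label{cor-area}
For every sufficiently large integer $q$ there is a connected, properly immersed minimal surface in $\HH^3$ of Euler characteristic $-3q$, which is smooth up to infinity and critical for the renormalized area.
\end{corollary}

Section 2 collects the identities for \eqref{eq-main} and proves Theorem \ref{th-network}. In Section 3 we build approximate solutions, state four technical lemmas, and deduce the remaining results from them. Section 4 proves these lemmas.

\section{Surfaces of hyperbolic type and balanced networks}

\subsection{The equation $\cH=0$}
Where $y_4\ne0$, the immersion $P$ into $\HH$ has unit normal and shape operator
\[
N=n-(n_4/y_4)Y,\qquad B=y_4A+n_4 ,
\]
so its mean curvature is $\cH$. Up to a universal sign, $\det(P,\partial_1P,N,\partial_2P)$ equals $y_4^{-2}\det(y,\partial_1y,\partial_2y,n)$. We may therefore orient the surface, consistently across $y_4=0$, by
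\begin{equation}\label{eq-orient}
\det(P,\partial_1P,N,\partial_2P)>0 .
\end{equation}
Let $\tau$ be the oriented unit tangent bivector of $P$, and let $dA$ be its area form. The $\Lambda^2\R^{1,3}$-valued $1$-form $\Omega=P\wedge dN$ satisfies
\begin{equation}\label{eq-dOmega}
d\Omega=-2\cH\,\tau\,dA .
\end{equation}

\begin{lemma}\label{lemma-basic}
Let $y$ be a $C^4$ immersion.
\begin{enumerate}
\item We have $(\Delta+|A^\circ|^2)\cH=(\Delta H+|A^\circ|^2H)\,y_4$.
\item If $\cH=0$, then $y$ is Willmore. It meets $\{y_4=0\}$ orthogonally, along curves of umbilics, and $\Omega$ extends across these curves as the $C^1$ form
\begin{equation}\label{eq-Omega}
\Omega=-Y\wedge\big(dy\circ y_4^{-1}A^\circ\big)-E_4\wedge d\xi .
\end{equation}
\item If $y$ is not totally umbilic, a non-zero constant vector in $\xi^\perp$ is unique up to scale.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\Delta y=2Hn-2y$ and $\Delta n=2Hy-|A|^2n-2\nabla H$ we get
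\[
\Delta\xi+|A^\circ|^2\xi=(\Delta H+|A^\circ|^2H)Y,\qquad d\xi=Y\,dH-dy\circ A^\circ .
\]
The first identity gives (1). The second shows that a constant vector $Z\perp\xi$ satisfies
\begin{equation}\label{eq-Z}
A^\circ\nabla\la Y,Z\ra=\la Y,Z\ra\nabla H .
\end{equation}

Suppose $\cH=0$. Where $y_4=0$ we have $n_4=0$, hence $|\nabla y_4|=1$, and then $A^\circ=0$ by \eqref{eq-Z}. The Willmore equation $\Delta H+|A^\circ|^2H=0$ follows from (1). Since $N=\xi$, we obtain \eqref{eq-Omega}.

For (3), note that $\la Y,Z\ra$ with $Z\ne0$ cannot vanish on an open set without umbilics. If two such vectors are orthogonal to $\xi$, then by \eqref{eq-Z} their functions $\la Y,Z\ra$ are proportional on some open set without umbilics. So the vectors are proportional.
\end{proof}

\subsection{Forces}
Fix an edge $e$, omit it from the notation, and write $N_\pm=N_{e_\pm}$, $c=\cos\beta$, $s=\sin\beta$. There is an orthonormal basis $\mathbf a,\mathbf b$ of $p^\perp\subset\R^{1,2}$ with $\det(p,\mathbf a,\mathbf b)=1$ and $N_\pm=c\,\mathbf b\mp s\,\mathbf a$. Put
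\[
T_\pm=c\,\mathbf a\pm s\,\mathbf b,\qquad \eta_\pm=\la N_\pm,E_2\ra,\qquad
F_e^\pm=\delta\,(\kappa\tan\beta\;T_\pm\pm\eta_\pm\,p).
\]
The \emph{force} on the vertex $i$ is $F_i=\sum_{e_+=i}F_e^++\sum_{e_-=i}F_e^-$.

\begin{lemma}\label{lemma-force}
We have $d\cE(\dot\bN)=\sum_i\det(\dot N_i,F_i,N_i)$.
\end{lemma}

\begin{proof}
Vary one end of an edge by $\dot N_\pm=\mu T_\pm+\mu'p$. Since $\la N_+,N_-\ra=\cos2\beta$, we get $\dot\beta=\mp\mu/2$. Moreover $N_++N_-=2c\,(cN_\pm\pm sT_\pm)$. So the term of \eqref{eq-energy} belonging to $e$ varies by $\delta(\mu'\kappa\tan\beta\mp\mu\eta_\pm)$. This equals $\det(\dot N_\pm,F_e^\pm,N_\pm)$, because $\det(p,T_\pm,N_\pm)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{th-network}}
Let $N_1,N_2,N_3$ be a basis of $\R^{1,2}$ consisting of unit spacelike vectors. For $\{i,j,k\}=\{1,2,3\}$ assume that $z_k:=\la N_i,N_j\ra\in(-1,1)$. Given real weights $w_k$, put
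\[
a_k=w_k\sqrt{\frac{1-z_k}{1+z_k}},\qquad Z=\sum_k a_k(N_i+N_j)=\sum_k(a_i+a_j)N_k .
\]
We first find a critical point of $\la Z,E_2\ra$, and then realize this function as $\cE$.

With $S=1+z_1+z_2+z_3$ and $Q=a_1a_2+a_1a_3+a_2a_3$ we have
\[
\Psi(z):=\tfrac12\la Z,Z\ra=\sum_kw_k^2(1-z_k)+SQ .
\]
Set $h_k=(1-z_k^2)^{-1}$ and $b_k=a_k(a_i+a_j)$. Since $\partial a_k/\partial z_k=-h_ka_k$, the derivatives of $\Psi$ are
\begin{align*}
\Psi_k&=Q-w_k^2-Sh_kb_k,\\
\Psi_{kk}&=h_kb_k\big(Sh_k(1-2z_k)-2\big),\\
\Psi_{ij}&=Sh_ih_ja_ia_j-h_ib_i-h_jb_j\qquad(i\ne j).
\end{align*}
Take
\[
z=\Big(\frac34,\frac34,\frac3{52}\Big),\qquad w_1=w_2=\sqrt7,\qquad w_3=-\sqrt{\frac{1331}{125}} .
\]
Then
\begin{gather*}
a=\Big(1,1,-\frac{77}{25}\Big),\qquad b=-\frac1{25}(52,52,154),\\
h=\Big(\frac{16}7,\frac{16}7,\frac{2704}{2695}\Big),\qquad S=\frac{133}{52},\qquad Q=-\frac{129}{25}.
\end{gather*}
Hence $\Psi=42/125>0$ and
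\[
\Psi_1=\Psi_2=\frac{-129-175+304}{25}=0,\qquad \Psi_3=\frac{-645-1331+1976}{125}=0 .
\]
Furthermore $\Psi_{12}>0$, $\Psi_{11}-\Psi_{12}=Sh_1^2/25>0$ and $\Psi_{33}=h_3b_3(\frac{874}{385}-2)<0$. So the Hessian determinant
\[
(\Psi_{11}-\Psi_{12})\big((\Psi_{11}+\Psi_{12})\Psi_{33}-2\Psi_{13}^2\big)
\]
is negative.

The Gram matrix defined by $z$ has positive principal $2\times2$ minors, and its determinant is $\frac{49}{52}(\frac{55}{52}-\frac98)<0$. It is therefore realized in $\R^{1,2}$. As $Z$ is spacelike, we can choose triples $\bN(z)$, smoothly for nearby $z$, such that $Z=\sqrt{2\Psi}\,E_2$. Every nearby triple is uniquely $G\bN(z)$ with $G\in SO^+(1,2)$, and for it
\[
\la Z,E_2\ra=\sqrt{2\Psi(z)}\;\la GE_2,E_2\ra .
\]
The second factor is critical at $G=I$, and the kernel of its Hessian is $\R D$. Thus $\la Z,E_2\ra$ has a critical point whose Hessian has kernel $\R D\bN$.

Let $\pm p_k\in\HH\cap\R^{1,2}$ be the two points orthogonal to $N_i$ and $N_j$. Then $\la p_k,Z\ra=(a_i+a_j)\la p_k,N_k\ra\neq0$, which gives (N2). The vector $N_1-N_2$ is orthogonal to $Z$, hence fixed by $R_\theta$. It is orthogonal to $p_3$, but not to $p_1$ or $p_2$. Since $R_\theta$ also preserves each sheet of $\HH$, the orbit of $p_3$ misses $\pm p_1$, $\pm p_2$ and $-p_3$.

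All these properties survive a small change of $w_3$. We make $w_3/w_1$ rational and rescale, so that $w=(2m,2m,2m')$ with integers $m'\ne\pm m$. Orient the triangle $1\to2\to3\to1$, and choose the sign of each $p_k$ so that $\tan\beta>0$; then $\tan\beta=\sqrt{(1-z_k)/(1+z_k)}$. Give the edges $2\to3$ and $3\to1$ the points $p_1$ and $p_2$ and the number $\delta=2m$. Take two edges $1\to2$, with data $(p_3,m+m')$ and $(-p_3,m-m')$. Then (N1) and (N3) hold. Since $\tan\beta$ is odd in $p$, we have $\cE=\la Z,E_2\ra$. \hfill$\Box$

\section{Minimal surfaces in $\HH^3$ as closed Willmore surfaces}

We fix a non-degenerate balanced network $\bN^0$ and let $\bN$ range over a small compact neighbourhood $U$ of it. Constants and limits as $t\to0$ are uniform on $U$. Let $\sigma$ and $\iota$ be the reflections which reverse $E_3$ and $E_4$ respectively. All auxiliary choices respect $\sigma$, and \emph{all function spaces consist of $\sigma$-invariant functions}.

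\subsection{Preliminary}

\subsubsection*{The necks}
In the notation of Section 2.2, define maps into $T_p\HH$ by
\begin{equation}\label{eq-bonnet}
\begin{split}
X^\circ(u,v)&=(u+c\sinh u\cos v)\,\mathbf a+s\cosh u\cos v\,\mathbf b+\cosh u\sin v\,E_3,\\
X(u,v)&=X^\circ(u,v)+c\,v\,E_3 .
\end{split}
\end{equation}
The map $X$ is Bonnet's minimal surface \cite{Bo}. Its metric is $\Lambda^2(du^2+dv^2)$, where $\Lambda=\cosh u+c\cos v$. Its principal curvatures are $\pm s\Lambda^{-2}$, and its normal is
\[
N^X=\Lambda^{-1}\big(-s\sinh u\,\mathbf a+(c\cosh u+\cos v)\,\mathbf b+s\sin v\,E_3\big).
\]
The coordinates $(u,v)$ are positive in the sense of \eqref{eq-orient}. With $\zeta=e^{u+iv}$ we have
\[
X_u-iX_v=\tfrac12\zeta\,(T_+-iE_3)+(\mathbf a-icE_3)+\tfrac12\zeta^{-1}(T_--iE_3).
\]
The three coefficients are independent, so this parametrizes the null conic once. Hence $N^X$ is a conformal diffeomorphism from the cylinder $\R\times\R/2\pi\Z$ onto $S^2\setminus\{N_+,N_-\}$, and $N^X\to N_\pm$ as $u\to\pm\infty$.

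The two ends of $X$ are thus transversal, at the price of a period $2\pi cE_3$. Since $Kp=\kappa E_3$, a small rotation can supply this period. We set
\[
\ell=\frac{\delta\kappa}{2\pi c}\ne0,\qquad W_\pm(r,v)=\frac{\ell r}2\,(\pm\cos v\,T_\pm+\sin v\,E_3).
\]
For $\pm u\ge0$ and $r=te^{|u|}$ we have $t\ell X^\circ=W_\pm+O(t(1+|u|))$, together with all derivatives in $(u,v)$.

\subsubsection*{The surface}
Write $S_i=S_{N_i^0}$, let $n_i$ be its normal, and call $S_i\cap\{y_4=0\}$ its \emph{equator}. For $\bN=\bN^0$, the map $\exp_p\circ W_\pm$ defines polar coordinates $(r,v)$ on $S_{e_\pm}$ around $p_e$. Fix $r_0$ so small that on each sphere the discs $\{r\le3r_0\}$ are disjoint from each other and from a collar of the equator.

Choose diffeomorphisms $\Phi_i^\bN:S_i\to S_{N_i}$ which depend smoothly on $\bN$ and are the identity for $\bN^0$. We take $\Phi_i^\bN$ to be $\exp_p\circ W_\pm$, formed with the data of $\bN$, on the discs, and to be the restriction of an element of $SO^+(1,2)$ on the collar.

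Remove the discs $\{r<t\}$ from the disjoint union of the $S_i$. For each edge, join the two boundary circles by means of the coordinates $u=\pm\log(r/t)$ and $v$. This gives the surface $M$, with \emph{necks} $C_e=\{|u|\le\log(3r_0/t)\}$. The reflection $\sigma$ acts on $M$, by $v\mapsto-v$ on the necks.

By (N3) there is a closed form $d\vartheta$ on the punctured spheres which equals $\delta_e\,dv/2\pi$ on the discs. We take it to be a constant multiple of the longitude form on each collar, and to satisfy $\sigma^*d\vartheta=-d\vartheta$. It defines a closed form on $M$. For any cycle $\gamma$, the class $\gamma-\sigma\gamma$ projects to zero in the graph, so it is an integral combination of neck circles. Hence $2\int_\gamma d\vartheta\in\sum_e\Z\delta_e$.

Let $\chi_e$ be a cut-off function of $r$ on $C_e$, equal to $1$ for $r\le r_0$ and to $0$ for $r\ge2r_0$. Define $\Phi:M\to S^3$ as $\Phi_i^\bN$ off the necks, and by
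\[
\Phi=\exp_p\big(\chi_e\,t\ell X^\circ+(1-\chi_e)W_\pm\big)\quad\hbox{on }C_e .
\]
The approximate solution is $y^0=R_{t\vartheta}\Phi$, defined on $\tilde M$. We shall see that it is an immersion. Its normal $n$ can be chosen so that $N$ is close to $N_i$ on the spheres and to $N^X$ on the necks. The field $\nu=R_{-t\vartheta}n$ is defined on $M$. We look for solutions of the form
\begin{equation}\label{eq-ansatz}
y=R_{t\vartheta}\,\frac{\Phi+\phi\,\nu+\sum_e\chi_eV_e}{|\Phi+\phi\,\nu+\sum_e\chi_eV_e|}.
\end{equation}
Here $\phi$ is a function on $M$. The vector $V_e$, which moves the neck as a whole, lies in the plane of $\R^4$ spanned by $n_{e_+}(p_e)$ and $n_{e_-}(p_e)$ for $\bN^0$. Since $\sigma R_\theta=R_{-\theta}\sigma$, the function
\[
\cM_\bN(\phi,V):=\cH(y)
\]
is well defined on $M$ and $\sigma$-invariant.

\subsubsection*{The function spaces}
Rescale $S_i$ to a unit sphere. Let $x$ be its height function, a positive multiple of $y_4$, and let $\varphi$ be the longitude. Fix $0<\alpha<1$, and give
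\[
\mathcal Z=\{xf_1+f_2:\ f_1\in C^{2,\alpha}(S_i),\ f_2\in C^{3,\alpha}(S_i)\}
\]
the quotient norm. Away from the equator this is the $C^{2,\alpha}$ norm.

Let $\rho=r$ on the necks and $\rho=3r_0$ elsewhere. Cover the necks by unit squares $\Box$ in $(u,v)$, and the rest of $M$ by finitely many fixed charts $\Box$. On a given $\Box$ we treat $\rho$ as a constant, its value at the centre. Put
\[
\|\phi\|=\sup_\Box\rho^{-1/2}\|\phi\|_{C^{4,\alpha}(\Box)},\qquad
\|f\|_*=\sup_\Box\rho^{3/2}\|f\|_{C^{2,\alpha}(\Box)}+\sum_i\|\psi f\|_{\mathcal Z},
\]
where $\psi(x)$ is an even cut-off function supported in the collar, equal to $1$ near $x=0$. The domain of $\cM_\bN$ carries the norm $\|\phi\|+|V|$, and its target carries $\|\cdot\|_*$.

Two kinds of correction terms will be needed on each sphere. For $\gamma\in C^{1,\alpha}(S^1)$ and an even mollifier $m$, set
\[
\Ext\gamma=\tfrac12x^2\psi(x)\int\gamma(\varphi+x\theta)\,m(\theta)\,d\theta .
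\]
Integration by parts in $\theta$ shows that $\Ext$ is bounded into $C^{3,\alpha}$. On the equator, $\Ext\gamma$ and its gradient vanish, and $\partial_x^2\Ext\gamma=\gamma$. Next fix a non-zero smooth function $\psi_i\ge0$ on $S_i$, supported away from the discs and the collar, and set
\[
\cK_i=\{\psi_i\la P,Z\ra:\ Z\in\R^{1,2},\ Z\perp N_i^0\}.
\]
For $k\in\bigoplus_i\cK_i$ define a covector at $\bN$ by
\begin{equation}\label{eq-pair}
[k](\dot\bN)=\sum_i\int_{S_i}k_i\,\la P,\dot N_i\ra\,dA,
\end{equation}
where $P$ and $dA$ belong to $\Phi_i^\bN$. At $\bN^0$ this pairing is a positive definite Gram matrix. So $k\mapsto[k]$ is an isomorphism if $U$ is small.

\subsection{Technical lemmas}
The following statements hold when $U$ and $t$ are small enough.

\begin{lemma}\label{lemma-est}
For some fixed $\varepsilon>0$, \eqref{eq-ansatz} is an immersion whenever $\|\phi\|+|V|\le\varepsilon t^{1/2}$. On this ball $\cM$ is smooth in $(\bN,\phi,V)$, and
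\begin{gather*}
\|\cM_\bN(0)\|_*\le Ct^{3/4},\qquad \|\cM_\bN''\|\le Ct^{-1/2},\\
\|\cM_\bN'(0)-\cM_{\bN^0}'(0)\|\le C|\bN-\bN^0| .
\end{gather*}
\end{lemma}

\begin{lemma}\label{lemma-linear}
The operator
\[
\mathcal L_\bN(\phi,V,\gamma,k)=\cM'_\bN(0)(\phi,V)-\sum_i(\Ext\gamma_i+k_i),
\]
with $\gamma_i\in C^{1,\alpha}(S^1)$ and $k_i\in\cK_i$, has a right inverse which is continuous in $\bN$ and bounded independently of $t$.
\end{lemma}

\begin{lemma}\label{lemma-solve}
There are $\phi,V,k$, continuous in $\bN$ and of norm $O(t^{3/4})$, such that \eqref{eq-ansatz} satisfies $\cH(y)=\sum_ik_i$. As $t\to0$:
\begin{enumerate}
\item $R_{-t\vartheta}y\to\Phi_i^\bN$ in $C^4$ on compact subsets of the punctured spheres.
\item For bounded $u$ on $C_e$ we have $R_{-t\vartheta}P\to p_e$, and in $C^3$
\[
t^{-1}d(R_{-t\vartheta}P)\to\ell\,dX^\circ,\qquad t^{-1}R_{-t\vartheta}\,dP\to\ell\,dX,\qquad R_{-t\vartheta}N\to N^X .
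\]
\item $\rho\,|B|\le Ce^{-|u|/2}$ on all of $C_e$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lemma-balance}
For this solution, the $1$-form $\omega_t=-2t^{-1}[k]$ on $U$ converges uniformly to $d\cE$. Moreover $\omega_t(\Xi_t)=0$ for certain vectors $\Xi_t(\bN)$ which converge uniformly to $D\bN$.
\end{lemma}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th-gluing}]
Take a small closed disc of codimension one through $\bN^0$, transversal to $D\bN$. The restriction of $d\cE$ to this disc vanishes only at $\bN^0$, and has degree $\pm1$. By Lemma \ref{lemma-balance}, the restriction of $\omega_t$ has a zero $\bN_t$, and $\bN_t\to\bN^0$. At $\bN_t$ the form $\omega_t$ also annihilates the transversal vector $\Xi_t$. So it vanishes there, that is, $k=0$. Lemma \ref{lemma-solve} now gives all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
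Use the network of Theorem \ref{th-network}, so that $M$ has genus two. Multiply the $\delta_e$ by a common factor so that the periods of $d\vartheta$ generate $\Z$. Fix a small $t_0$. Let $q=g-1$, and let $t=2\pi j/q\in(0,t_0)$ with $j$ prime to $q$. Then $y_t$ descends to a connected cyclic $q$-fold cover $\Sigma$ of $M$, which has genus $g$. By Lemma \ref{lemma-basic} it is a Willmore immersion, smooth by elliptic regularity, and the lifted equators consist of umbilics. It is not totally umbilic, because of the necks. Part (3) of the same lemma excludes the Euclidean and spherical classes.

The function $\Lambda$ has a unique minimum on the cylinder, at $(0,\pi)$, and this minimum is non-degenerate. By Lemma \ref{lemma-solve}, $|B|$ therefore has a unique maximum point $m_e$ on $C_e$, where it is of order $1/t$. Off the necks $B=y_4A^\circ$ is bounded.

Suppose that $y_t$ factors through a covering of another surface by $\Sigma$. Let $e$ be the distinguished edge of Theorem \ref{th-network}, and let $z\in\Sigma$ lie over $m_e$. A point $z'$ in the same fibre has the same image and the same $|B|$. By (3) of Lemma \ref{lemma-solve} it lies over some neck $C_{e'}$ at bounded $u$, so its image is close to the orbit of $p_{e'}$. Thus $e'=e$, and $z'$ lies over $m_e$. The $q$ points over $m_e$ have distinct images, because $R_t$ has order $q$ and $p_e$ is off the axis. Hence $z'=z$, and the covering is trivial.

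It remains to count. A M\"obius equivalence between $y_t$ and $y_{t'}$ preserves $\pm E_4$ by Lemma \ref{lemma-basic}, so it is an isometry of $\HH$. Let $z\in\Sigma$ be a global maximum point of $|B|$, lying over some $m_e$. Since $\Lambda(u,v)\ge\Lambda(0,v)$, the two global maximum points which are intrinsically nearest to $z$ lie one period away on the same neck. Their images are $R_{\pm t\delta_e}y_t(z)$. These three image points determine a circle and the angle $t|\delta_e|$. So $t|\delta_e|=t'|\delta_{e'}|$ for some $e'$, and each equivalence class arises from at most four values of $j$.

By inclusion and exclusion, the number of admissible $j$ is $\frac{t_0}{2\pi}\#(\Z/q)^\times+O(\sqrt q)$. Since $\#(\Z/q)^\times\ge c\,q/\log\log q$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-area}]
In Section 2.3, double all three sides of the triangle, with data $(p_k,w_k/2)$ and $(-p_k,-w_k/2)$. This network has the same function $\cE$, and now $\chi(M)=-6$. The reflection $\iota$ acts on $\HH$ by $P\mapsto-P$. It acts on $M$, exchanging the two necks of each pair by $(u,v)\mapsto(u,-v)$.

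Make all choices of Section 3.1 compatible with $\iota$, with $\iota^*d\vartheta=d\vartheta$. Average the right inverse of Lemma \ref{lemma-linear} over $\iota$, which acts on the target by $f\mapsto-f\circ\iota$. The solution in Lemma \ref{lemma-solve} comes from the unique fixed point of a contraction, so it is $\iota$-symmetric.

The half $M^+=\{y_4>0\}$ is connected and has Euler characteristic $-3$. By symmetry it carries all periods of $d\vartheta$. Normalize these to generate $\Z$, take $t=2\pi/q$, and restrict $y_t$ to the $q$-fold cover of $M^+$. The resulting minimal surface extends smoothly by reflection in the sphere at infinity. So its graph function is even in the height, and $\phi_3=0$.
\end{proof}

\begin{remark}\

1. For $j=1$, the energy $\int(1+H^2)$ of our surfaces is $(12\pi+o(1))(g-1)$, because $H=-n_4/y_4$ stays bounded on the shrinking necks. The surfaces are not embedded.

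2. Closing a surface by making a rotation angle rational is the device of Wente \cite{We} and of \cite{BB}. Balanced configurations of small necks go back to Kapouleas \cite{Ka} and Traizet \cite{Tr}. Necks with a period appear in the work of Traizet and Weber \cite{TW}, where helicoids join parallel sheets. Our weighted estimates follow a standard pattern, see \cite{MPP}. The treatment of the Jacobi operator through the Gauss map is taken from \cite{MR}, and $\Omega$ is a form of the flux of \cite{KKS}. What is specific to the present construction is the use of Bonnet necks between transversal sheets, the function \eqref{eq-energy}, and the solution of \eqref{eq-main} across the curves where it degenerates.
\end{remark}

\section{Proofs of the technical lemmas}

\subsection{The approximate solution and Lemma \ref{lemma-est}}
On a square $\Box\subset C_e$ choose the branch $\vartheta=\delta v/2\pi$ with $v$ bounded. Use normal coordinates of $\HH$ at $p$, divided by $\rho$. In them the rescaled metric differs from the Euclidean one by $O(\rho^2)$. We have
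\[
\exp_p^{-1}R_\theta\exp_pW=W+\theta\kappa E_3+O\big(|\theta|(|W|+|\theta|)\big),\qquad t\vartheta\kappa=t\ell c\,v .
\]
So in every $C^k(\Box)$ the map $y^0$ is represented by
\begin{align}
&\rho^{-1}t\ell X+O(t)&&\hbox{where }\chi_e=1,\label{eq-in}\\
&\rho^{-1}W_\pm+O\big((1+|u|)e^{-|u|}\big)&&\hbox{on all of }C_e .\label{eq-out}
\end{align}
These maps are uniformly immersed, by \eqref{eq-in} for bounded $u$ and by \eqref{eq-out} for large $|u|$. Off the necks $y^0$ is within $O(t)$ of a sphere, up to a rotation.

Since $X$ is minimal and $\exp_p\circ W_\pm$ is totally geodesic, we obtain in every $C^k(\Box)$
\[
\rho\,\cH(y^0)=O(t+\rho^2)\quad(\rho\le t^{1/3}),\qquad
\rho\,\cH(y^0)=O(t|\log t|/\rho)\quad(\rho\ge t^{1/3}).
\]
Thus $\|\cM_\bN(0)\|_*\le Ct^{5/6}|\log t|\le Ct^{3/4}$.

The quantities $t/\rho$, $\partial^j\nu$, $\rho^{-1}\partial^j\Phi$ and $\rho^{-1}\partial^j\chi_e$ $(j\ge1)$ are bounded on each $\Box$, together with their derivatives in $\bN$. For the map \eqref{eq-ansatz}, it follows that $y$, $\rho^{-1}\partial y$ and $\rho^{-1}\partial^2y$ are smooth functions of the point, of $\bN$, of $V$ and of the $2$-jet of $\phi/\rho$, with uniform bounds on all derivatives. Consequently
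\begin{equation}\label{eq-jet}
\rho\,\cM_\bN(\phi,V)=\Theta_\Box\big(\,\cdot\,,\bN,V,j^2\phi/\rho\big),
\end{equation}
where $\Theta_\Box$ is smooth with uniform bounds as long as $V$ and $j^2\phi/\rho$ are small. Now $\|\phi/\rho\|_{C^{4,\alpha}(\Box)}\le\rho^{-1/2}\|\phi\|$ and $\rho\ge t$. This gives the remaining assertions for the first part of the norm $\|\cdot\|_*$.

On a collar, $y^0$ is symmetric under $\iota$. So $\Phi_4$ and $\nu_4$ are divisible by $x$, and $y_4$ equals $x$ times a positive smooth function of the point and of $\phi$. Since $H$ depends on the $2$-jet of $\phi$ and $n_4$ only on its $1$-jet, $\cH=Hy_4+n_4$ is a smooth map from $C^{4,\alpha}$ to $\mathcal Z$ there. It also depends smoothly on $(t,\bN)$ up to $t=0$. This gives the estimates for the second part of the norm. \hfill$\Box$

\subsection{The linearized equation and Lemma \ref{lemma-linear}}

\subsubsection*{Step 1: the spheres}
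Under a normal variation $\dot y=\phi n$ we have $\dot n=-\nabla\phi-\phi y$ and $2\dot H=\Delta\phi+(|A|^2+2)\phi$. So the linearization $L_i$ of $\cH$ at $S_i$ is a positive constant times the operator
\[
L\phi=x\Delta\phi-2\la\nabla x,\nabla\phi\ra
\]
on the unit sphere. It degenerates on the equator. However, linearizing Lemma \ref{lemma-basic}(1) at a great sphere gives the first of the identities
\begin{equation}\label{eq-factor}
\Delta L\phi=x\,\Delta(\Delta+2)\phi,\qquad Lx=-2 .
\end{equation}
We claim that for $f\in\mathcal Z$ the equation
\begin{equation}\label{eq-sphere}
L_i\phi=f+\Ext\gamma+k
\end{equation}
has a solution $(\phi,\gamma,k)\in C^{4,\alpha}\times C^{1,\alpha}(S^1)\times\cK_i$ which is bounded and linear in $f$. It is enough to treat $L$.

For $f=xf_1+f_2$ we have $\Delta f-x\Delta f_1\in C^{1,\alpha}$. So $\gamma:=-\Delta f|_{x=0}$ lies in $C^{1,\alpha}$, and then
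\[
G:=x^{-1}\Delta(f+\Ext\gamma+k)\in C^{0,\alpha}\qquad\hbox{for every }k\in\cK_i .
\]
The $\sigma$-invariant kernel of $\Delta(\Delta+2)$ is spanned by $x$ and the functions $x\la P,Z\ra$, where $Z\in\R^{1,2}$ and $Z\perp N_i^0$. The function $G$ is automatically orthogonal to $x$. The hyperbolic Laplacian of $\la P,Z\ra$ is $2\la P,Z\ra$, so $k$ contributes $2\int k\la P,Z\ra\,dA$ to the inner product of $G$ with $x\la P,Z\ra$. By \eqref{eq-pair}, a unique $k$ makes $G$ orthogonal to the whole kernel.

Now solve $\Delta(\Delta+2)\phi=G$ in $C^{4,\alpha}$. By \eqref{eq-factor}, $L\phi$ differs from $f+\Ext\gamma+k$ by a constant, which we remove by adding a multiple of $x$ to $\phi$. This proves the claim.

We also need the claim for $f$ with $\|f\|_*<\infty$ on the punctured sphere, where $\rho=r$. In that case we first solve the Dirichlet problem for $L_i$ on each disc, where the operator is uniformly elliptic. As $|f|\le Cr^{-3/2}\|f\|_*$, the Green function gives a solution with $|\phi-\phi(p_e)|\le Cr^{1/2}\|f\|_*$. Schauder estimates give the same bound in $C^{4,\alpha}(\Box)$. We cut this solution off and apply the claim to the remainder. So \eqref{eq-sphere} has a solution $(\tilde\phi_i,\gamma_i,k_i)$, linear in $f$, with
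\[
\sum_e|\tilde\phi_i(p_e)|+\Big\|\tilde\phi_i-\sum_e\chi_e\tilde\phi_i(p_e)\Big\|+\|\gamma_i\|+|k_i|\le C\|f\|_* .
\]

\subsubsection*{Step 2: the necks}
The Jacobi operator of $X$ is $\Lambda^{-2}J$, where
\[
J=\partial_u^2+\partial_v^2+2s^2\Lambda^{-2}.
\]
We claim that $J$ has a bounded right inverse $C^{2,\alpha}\to C^{4,\alpha}$ on functions of growth $O(e^{|u|/2})$ on the cylinder.

On the two ends we can solve by Fourier series and a Neumann series, since $\frac12\notin\Z$ and the potential decays. This reduces the claim to a right-hand side with fixed compact support. The Gauss map turns the equation into $(\Delta+2)\phi=\tilde f$ on $S^2\setminus\{N_\pm\}$. The $\sigma$-invariant kernel of $\Delta+2$ consists of the linear functions on the plane spanned by $\mathbf a$ and $\mathbf b$. As $N_+,N_-$ is a basis of this plane, there are unique point masses at $N_\pm$ whose sum with $\tilde f$ annihilates the kernel. The corresponding solution has logarithmic poles, so it is $O(1+|u|)$ on the cylinder. This proves the claim.

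\subsubsection*{Step 3: patching}
Let $\bN=\bN^0$. On the necks, $\cM'(0)(\phi,0)$ is half the hyperbolic Jacobi operator of $y^0$, applied to $\phi/y_4$. By \eqref{eq-in} and \eqref{eq-out}, it agrees up to $o(1)$ in operator norm with
\[
J_e:=\frac{J}{2y_4(p_e)(t\ell\Lambda)^2}\quad\hbox{on }\{\rho\le t^{1/5}\},
\qquad\hbox{and with } L_i\quad\hbox{on }\{\rho\ge t^{4/5}\}.
\]
Choose cut-off functions $\zeta'$ and $\zeta''$ with
\begin{gather*}
\zeta'=1\hbox{ for }\rho\le t^{2/5},\qquad \zeta'=0\hbox{ for }\rho\ge t^{1/5},\\
\zeta''=0\hbox{ for }\rho\le t^{4/5},\qquad \zeta''=1\hbox{ for }\rho\ge t^{3/5},
\end{gather*}
whose derivatives in $u$ are $O(1/|\log t|)$. Put $V^i=\sum_e\chi_e\la V_e,n_i\ra$ on $S_i$. Then
\begin{equation}\label{eq-V}
\Big\|\cM'(0)(0,V)-\zeta''\sum_iL_iV^i\Big\|_*=o(1)\,|V| .
\end{equation}
Indeed, for any fixed $\rho_1>0$ both terms have norm at most $C\rho_1^{1/2}|V|$ on $\{\rho\le\rho_1\}$, by \eqref{eq-jet}. On $\{\rho\ge\rho_1\}$ their difference tends to zero, because $y^0$ converges to the spheres.

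Split a given $f$ as $\sum_ef_e+\sum_if_i$, by a partition of unity subordinate to $\{\rho<2t^{1/2}\}$ and $\{\rho>t^{1/2}\}$. By Step 2, solve $J_e\phi_e=f_e$ with $\|\phi_e\|\le C\|f\|_*$. By Step 1, solve \eqref{eq-sphere} for each $f_i$. Since the two spheres at $p_e$ are transversal, there is a unique $V_e$ with
\[
\la V_e,n_{e_\pm}(p_e)\ra=\tilde\phi_{e_\pm}(p_e).
\]
Set
\[
\phi=\zeta'\sum_e\phi_e+\zeta''\sum_i(\tilde\phi_i-V^i),\qquad \mathcal G_0f=(\phi,V,\gamma,k).
\]
The operator $\mathcal G_0$ is bounded independently of $t$. The commutators with the cut-off functions are $O(1/|\log t|)$. So the comparisons above and \eqref{eq-V} give $\|\mathcal L_{\bN^0}\mathcal G_0-I\|=o(1)$. By Lemma \ref{lemma-est}, $\|\mathcal L_\bN\mathcal G_0-I\|\le\frac12$ when $U$ and $t$ are small. The required right inverse is $\mathcal G_\bN=\mathcal G_0(\mathcal L_\bN\mathcal G_0)^{-1}$. \hfill$\Box$

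\subsection{The nonlinear equation and Lemma \ref{lemma-solve}}
Write $(\phi,V,\gamma,k)=\mathcal G_\bN f$ and consider the map
\[
f\longmapsto\cM_\bN'(0)(\phi,V)-\cM_\bN(\phi,V).
\]
By Lemmas \ref{lemma-est} and \ref{lemma-linear}, it preserves a ball of radius $Ct^{3/4}$ and has Lipschitz constant $O(t^{1/4})$ there. Its fixed point depends continuously on $\bN$ and satisfies
\[
\cH(y)=\sum_i(\Ext\gamma_i+k_i).
\]
Now apply Lemma \ref{lemma-basic}(1) to the $C^4$ immersion $y$ along the equator of $S_i$. The right-hand side vanishes there, and the left-hand side is $|\nabla x|^2\gamma_i$. Hence $\gamma_i=0$.

Assertion (1) is immediate. For bounded $u$ we have $\phi=O(t^{5/4})$ in $C^4$ and $V\to0$, so (2) follows from \eqref{eq-in}. For (3), compare $y$ with the totally geodesic surface $\exp_p\circ W_\pm$. By \eqref{eq-out} and the argument leading to \eqref{eq-jet},
\[
\rho|B|\le C\big((1+|u|)e^{-|u|}+t^{3/4}\rho^{-1/2}+|V|\big)\le Ce^{-|u|/2},
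\]
because $\rho=te^{|u|}\le3r_0$. \hfill$\Box$

\subsection{The flux and Lemma \ref{lemma-balance}}
A hat will denote the application of $R_{-t\vartheta}$. Near the equators $\cH(y)=0$. So by Lemma \ref{lemma-basic}(2), $\hat\Omega$ is a $C^1$ form on all of $M$, and by \eqref{eq-dOmega}
\begin{equation}\label{eq-stokes}
d\hat\Omega+t\,d\vartheta\wedge K\hat\Omega=-2\sum_ik_i\,\hat\tau\,dA .
\end{equation}
By Lemma \ref{lemma-solve}(1) and \eqref{eq-Omega}, $\hat\Omega\to0$ uniformly on compact subsets of the punctured spheres, equators included. By Lemma \ref{lemma-solve}(3), $|\hat\Omega|\le Ce^{-|u|/2}$ on the necks, in the metric $du^2+dv^2$.

Let $M_i(u_0)$ be the part of $M$ which comes from $S_i$ and is bounded by the circles $|u|=u_0$. The two facts just stated give
\begin{equation}\label{eq-bulk}
\limsup_{t\to0}\int_{M_i(u_0)}|d\vartheta\wedge K\hat\Omega|\le Ce^{-u_0/2}.
\end{equation}
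We have $\hat\Omega=\hat P\wedge(d\hat N+t\,d\vartheta\,K\hat N)$. Integrating by parts in $v$ and using Lemma \ref{lemma-solve}(2), we find
\[
\lim_{t\to0}\frac1t\oint_{u=\pm u_0}\hat\Omega
=\int_0^{2\pi}\Big(\ell\,N^X\wedge X^\circ_v+\frac\delta{2\pi}\,p\wedge KN^X\Big)dv .
\]
As $u\to\pm\infty$,
\begin{align*}
N^X&=N_\pm+\frac s{\cosh u}(\pm\cos v\,T_\pm+\sin v\,E_3)+O(e^{-2|u|}),\\
X_v^\circ&=\cosh u\,(\mp\sin v\,T_\pm+\cos v\,E_3)+O(e^{-|u|}).
\end{align*}
Also $KN_\pm=\eta_\pm E_3$ and $2\pi\ell s=\delta\kappa\tan\beta$. So as $u_0\to\infty$ the last integral tends to
\[
\delta(\pm\kappa\tan\beta\,T_\pm+\eta_\pm p)\wedge E_3=\pm F_e^\pm\wedge E_3 .
\]
As a part of $\partial M_i(u_0)$, the circle $u=\pm u_0$ is oriented by $\mp\partial_v$. We integrate \eqref{eq-stokes} over $M_i(u_0)$, let $t\to0$, and then let $u_0\to\infty$. By \eqref{eq-bulk} this yields
\begin{equation}\label{eq-limit}
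\frac2t\int k_i\,\hat\tau\,dA\longrightarrow F_i\wedge E_3 .
\end{equation}

Apply to \eqref{eq-limit} the functional $Z\wedge Z'\mapsto\det(\dot N_i,Z,N_i,Z')$. On the right it gives $\det(\dot N_i,F_i,N_i)$. On $\hat\tau$ it gives $-\la P,\dot N_i\ra+o(1)$, by \eqref{eq-orient} and Lemma \ref{lemma-solve}(1). With Lemma \ref{lemma-force} we obtain
\[
\omega_t=d\cE+o(1)+o(|k|/t).
\]
Since $|k|/t\le C|\omega_t|$, it follows that $\omega_t\to d\cE$.

Finally, $R_\theta$ fixes $E_2\wedge E_3$, so $\la\Omega,E_2\wedge E_3\ra$ is a $1$-form on the closed surface $M$. Up to a universal sign, $\la\tau,E_2\wedge E_3\ra=\la P,DN\ra$. Stokes' theorem and \eqref{eq-dOmega} therefore give the exact relation
\[
\sum_i\int k_i\,\la P,DN\ra\,dA=0,
\]
in which $P$, $N$ and $dA$ belong to $y$. With $y$ held fixed, the left-hand side is a linear functional on $\bigoplus_i\cK_i$. It can thus be written as $k\mapsto[k](\Xi_t)$ for a unique vector $\Xi_t$. Then $\omega_t(\Xi_t)=0$, and $\Xi_t\to D\bN$ by \eqref{eq-pair} and Lemma \ref{lemma-solve}(1). \hfill$\Box$

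\end{document}
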